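\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\wP}{\widetilde{\mathbb P}}
\newcommand{\wE}{\widetilde{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of critical wetting for SOS]{A short proof of critical wetting\\ in the (2+1)D solid-on-solid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

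\begin{abstract}
We give a short proof of the theorem of Chen, Gheissari and Lubetzky that, at low temperature and critical pinning, the $(2+1)$D SOS interface above a floor is rigid at height $\lfloor\frac1{6\beta}\log n+\frac13\rfloor$ or the height just below it. The proof writes the critical interface as the positive part of an SOS surface with no floor and no pinning, in which adjacent negative sites pay a penalty. It also reduces the fraction of exceptional sites from $O(1/\beta)$ to $O(e^{-\beta})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\Lambda_n=\{-\lfloor\frac n2\rfloor,\ldots,\lfloor\frac n2\rfloor\}^2$. The Solid-On-Solid (SOS) model on $\Lambda$ with a floor, inverse temperature $\beta$ and pinning potential $\lambda$ assigns to each $\phi:\Z^2\to\Z_{\ge0}$ that vanishes outside $\Lambda$ the probability
\begin{equation}\label{eq:SOS}
\P(\phi)\propto\exp\Big(-\beta H(\phi)+\lambda\sum_{x\in\Lambda}\one_{\{\phi_x=0\}}\Big)\,,\qquad H(\phi)=\sum_{xy}|\phi_x-\phi_y|\,,
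\end{equation}
where $xy$ runs over the unordered nearest-neighbor edges of $\Z^2$.

Take $\beta$ large. Without pinning, the floor repels the surface to a height of order $\log n$, as shown by Bricmont, El Mellouki and Fr\"ohlich~\cite{BEF86}. Caputo, Lubetzky, Martinelli, Sly and Toninelli~\cite{CLMST14,CLMST16} located this height to within two consecutive integers near $\frac1{4\beta}\log n$. Chalker~\cite{Chalker} proved that the surface localizes once $\lambda$ exceeds a positive threshold, which Lacoin~\cite{Lacoin1} found to be
\[
\lambda_w=-\log(1-e^{-4\beta})\,.
\]
Above $\lambda_w$ there are infinitely many layering transitions~\cite{Lacoin2}. Below it, Feldheim and Yang~\cite{FY} showed that the height is still $\frac1{4\beta}\log n+O(1)$.

At $\lambda_w$ itself, Lacoin predicted a height of about $\frac1{6\beta}\log n$ (see~\cite{FY}). This was confirmed by Chen, Gheissari and Lubetzky~\cite[Thm.~1.1]{CGL}. Writing
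\[
h_n^*=\lfloor\tfrac1{6\beta}\log n+\tfrac13\rfloor\,,
\]
they showed that with probability tending to $1$ as $n\to\infty$ (w.h.p.), at most $(C/\beta)n^2$ sites have a height other than $h_n^*-1$ or $h_n^*$. The purpose of this note is to give a simpler proof of their theorem, which we obtain in a slightly stronger form.

\begin{theorem}\label{thm:main}
Fix a sufficiently large $\beta$ and let $\lambda=\lambda_w$. Then w.h.p.,
\[
\#\big\{x\in\Lambda_n:\phi_x\notin\{h_n^*-1,h_n^*\}\big\}\le 10e^{-\beta}n^2\le n^2/\beta\,.
\]
\end{theorem}

\begin{remark}\label{rem:single}
If $\frac1{6\beta}\log n$ is at distance at least $\frac{\log\beta}{3\beta}$ from $\Z$, then w.h.p.\ all but $41n^2/\beta$ sites have the single height $\lfloor\frac1{6\beta}\log n\rfloor$. This is proved at the end of Section~\ref{sec:LB}. It extends the ranges of $n$ given in~\cite[Remark~1.2]{CGL}.
\end{remark}

\begin{remark}
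The argument in~\cite{CGL} also gives exponential tails for individual connected components of $\{\phi>h_n^*\}$. That estimate is not part of their main theorem, and we do not reprove it.
\end{remark}

The idea is to spread the reward $e^{\lambda_w}=\sum_{j\ge0}e^{-4\beta j}$ of a zero over the nonpositive heights at that site. Doing so at \emph{every} zero turns~\eqref{eq:SOS} into an SOS model without a floor, whose only additional term penalizes edges with two negative endpoints. A surface at height $h$ should have about $e^{-6\beta h}n^2$ such edges, while raising it by one unit costs $4\beta n$; this explains the height $\frac1{6\beta}\log n$. For the upper bound, Jensen's inequality removes the penalty altogether, leaving two Peierls estimates for the ordinary SOS model. For the lower bound, raising the surface by one unit controls the number of penalized edges, and a two-site computation converts this into control of the low sites.

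Two related representations are known. Lacoin~\cite[Lemma~3.1]{Lacoin1} realizes the model, for any $\lambda$, as the positive part of a surface without a floor, and our starting point is his splitting of $H$ into positive and negative parts. His weight involves a partition function for each connected component of the nonpositive sites. Feldheim and Yang~\cite[Sec.~4]{FY} expand $e^{\lambda_w}$ as above, but at isolated zeros only, so that a hard constraint remains, along with a reward for the other zeros. The proof in~\cite{CGL} works in that model. It handles the remaining reward by a multi-valued lifting map and a tiling of the zero set, derives from these the rate of ``toothlike'' spikes, and then sums contour areas over dyadic scales. None of these steps is needed here.

Several other ingredients are borrowed. The Peierls map is that of~\cite[Lemma~3.7]{CLMST14}. Lemma~\ref{lem:pair} is a crude form of the two-point estimates of~\cite{Lacoin1}, where raising the boundary height and comparing with the floorless model is used to estimate the free energy. The lower bound follows the strategy of~\cite{BEF86,CLMST14}, lifting the surface and then inserting spikes; as in~\cite{CGL}, the spikes have width two and a bound on $H$ passes from pairs to sites. We prove everything we use, apart from Holley's inequality and the usual count of Peierls contours.

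\medskip
It remains to set up the representation. From now on $\lambda=\lambda_w$, and $\beta$ exceeds a large absolute constant. Let $N\in\{n,n+1\}$ be the side length of $\Lambda$, and put
\[
\rho_h=Ne^{-6\beta h}\,.
\]
Write $a^\pm=\max\{\pm a,0\}$. For $\varphi:\Z^2\to\Z$ and an edge $e=xy$, let $m_e=\max\{\varphi_x,\varphi_y\}$, and define
\[
V(\varphi)=\sum_e m_e^-=\sum_{xy}\min\{\varphi_x^-,\varphi_y^-\}\,.
\]
For an integer $h\ge0$, let $\P^h$ be the measure~\eqref{eq:SOS} with $\phi\equiv h$ outside $\Lambda$. On functions $\varphi:\Z^2\to\Z$ equal to $h$ outside $\Lambda$, define the \emph{free} and the \emph{penalized} measures
\[
\hP^h(\varphi)\propto e^{-\beta H(\varphi)}\,,\qquad \wP^h(\varphi)\propto e^{-\beta(H(\varphi)+2V(\varphi))}\,,
\]
with expectations $\hE^h$ and $\wE^h$. We omit the superscript when $h=0$. All of these measures are well defined: $\varphi$ is determined by the increments $\varphi_x-\varphi_{x-(1,0)}$ for $x\in\Lambda$, so for every $b>0$,
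\begin{equation}\label{eq:Z}
\sum_\varphi e^{-bH(\varphi)}\le\Big(\sum_{j\in\Z}e^{-b|j|}\Big)^{N^2}\,.
\end{equation}

\begin{observation}\label{obs:rep}
If $\varphi\sim\wP^h$, then $\varphi^+\sim\P^h$.
\end{observation}

\begin{proof}
Since $|a-b|=|a^+-b^+|+|a^--b^-|$, the contribution to $H+2V$ of an edge with heights $a,b$ is
\begin{equation}\label{eq:edge}
|a-b|+2\min\{a^-,b^-\}=|a^+-b^+|+a^-+b^-\,.
\end{equation}
Hence $H(\varphi)+2V(\varphi)=H(\varphi^+)+4\sum_x\varphi_x^-$. Given $\varphi^+=\phi$, the values $\varphi^-_x$ range freely over $\Z_{\ge0}$ at the zeros of $\phi$ in $\Lambda$, and vanish elsewhere. Summing over them gives a factor $\sum_{j\ge0}e^{-4\beta j}=e^{\lambda_w}$ for each zero.
\end{proof}

In particular, for $k\geq1$ the set $\{\varphi\ge k\}$ under $\wP^h$ has the same law as $\{\phi\ge k\}$ under $\P^h$.

\section{Upper bound}\label{sec:UB}

This section bounds the number of high sites.

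\begin{prop}\label{prop:UB}
For all $n,h\ge1$,
\[
\P\big(\#\{x\in\Lambda:\phi_x\ge h\}\ge(2e^{-\beta}+10\rho_h)N^2\big)\le\exp(-\beta e^{-\beta}N)\,.
\]
\end{prop}

We first prove two estimates for the free measure, and then transfer them to $\P$.

\subsection{Peierls estimates without a floor}
Let $\cS$ be the family of nonempty $S\subset\Lambda$ such that both $S$ and $\Z^2\setminus S$ are connected, and let $\partial S$ be the set of edges with exactly one endpoint in $S$. The edges dual to $\partial S$ form a simple cycle around $S$, so by the usual count at most $\ell3^\ell$ sets $S\in\cS$ contain a given site and have $|\partial S|=\ell$. Each row or column meeting $S$ contributes at least two edges to $\partial S$. Thus $|\partial S|\ge4$ and $|S|\le N|\partial S|/2$, and $|\partial S|\ge8$ whenever $|S|\ge3$.

The \emph{filling} of a connected set $K\subset\Lambda$ is the union of $K$ with the finite components of $\Z^2\setminus K$. It belongs to $\cS$, it increases with $K$, and each of its boundary edges has its inner endpoint in $K$. For $j\ge1$, let $\cC_{S,j}$ be the event that $S$ is the filling of a connected component of $\{\varphi\ge j\}$.

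\begin{lemma}\label{lem:peierls}
For distinct pairs $(S_1,j_1),\ldots,(S_r,j_r)$, we have $\hP\big(\bigcap_i\cC_{S_i,j_i}\big)\le\prod_ie^{-\beta|\partial S_i|}$.
\end{lemma}

\begin{proof}
For $\varphi$ in this event, let $\varphi'=\varphi-\sum_i\one_{S_i}$. Consider an edge $uv$ with $\varphi_u\ge\varphi_v$. If $uv\in\partial S_i$, then $\varphi_v<j_i\le\varphi_u$, and $S_i$ is the filling of the component of $u$ in $\{\varphi\ge j_i\}$. Different such indices $i$ therefore have different levels $j_i$, so their number $s$ is at most $\varphi_u-\varphi_v$, and $|\varphi'_u-\varphi'_v|=\varphi_u-\varphi_v-s$. Summing over edges gives $H(\varphi')=H(\varphi)-\sum_i|\partial S_i|$. The map $\varphi\mapsto\varphi'$ is injective, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:pair}
For adjacent $x,y\in\Lambda$ and $k\ge1$, we have $\hP(\varphi_x\ge k,\,\varphi_y\ge k)\le2e^{-6\beta k}$.
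\end{lemma}

\begin{proof}
On this event, filling the components of $x$ at levels $1,\ldots,k$ gives a chain $S_1\supseteq\cdots\supseteq S_k\supseteq\{x,y\}$ for which $\bigcap_j\cC_{S_j,j}$ holds. Put $a_S=e^{-\beta(|\partial S|-6)}$, so that $a_{\{x,y\}}=1$. A chain of length $k$ is determined by the number of times each $S\supsetneq\{x,y\}$ appears in it. By Lemma~\ref{lem:peierls} and a union bound over chains, the probability is at most
\[
e^{-6\beta k}\sum_{S_1\supseteq\cdots\supseteq S_k}\ \prod_{j=1}^k a_{S_j}\le e^{-6\beta k}\prod_{S\in\cS:\,S\supsetneq\{x,y\}}\frac1{1-a_S}\,.
\]
The last product is at most $2$, since $\sum_{S\supsetneq\{x,y\}}a_S\le\sum_{\ell\ge8}\ell3^\ell e^{-\beta(\ell-6)}\le\frac12$.
\end{proof}

\begin{lemma}\label{lem:area}
Let $X=\#\{x:\varphi_x\ge1\}$. Then $\hE\,e^{\beta X/N}\le\exp(\beta e^{-\beta}N)$.
\end{lemma}

\begin{proof}
Let $\theta=\beta/N$. Since $X\le\sum_{S\in\cS}|S|\one_{\cC_{S,1}}$, expanding the first product below and applying Lemma~\ref{lem:peierls} to each term gives
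\[
\hE\,e^{\theta X}\le\hE\prod_{S\in\cS}\Big(1+(e^{\theta|S|}-1)\one_{\cC_{S,1}}\Big)\le\prod_{S\in\cS}\Big(1+(e^{\theta|S|}-1)e^{-\beta|\partial S|}\Big)\,.
\]
Now $e^{\theta|S|}-1\le\theta|S|e^{\theta|S|}\le\theta|S|e^{\beta|\partial S|/2}$, so
\[
\log\hE\,e^{\theta X}\le\theta\sum_{x\in\Lambda}\ \sum_{S\in\cS:\,S\ni x}e^{-\beta|\partial S|/2}\le\beta N\sum_{\ell\ge4}\ell3^\ell e^{-\beta\ell/2}\le\beta e^{-\beta}N\,.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}
We use the standard fact that the model is monotone in its boundary height:
\begin{equation}\label{eq:mono}
\P(A)\le\P^k(A)\qquad\text{for every $k\ge0$ and every increasing event $A$ on $\Z_{\ge0}^\Lambda$}\,.
\end{equation}
Indeed, Holley's inequality~\cite[Thm.~6]{Holley} states that if two positive probability measures on $\{0,\ldots,L\}^\Lambda$ satisfy $\mu(\phi\wedge\psi)\nu(\phi\vee\psi)\ge\mu(\phi)\nu(\psi)$ for all $\phi,\psi$, then $\mu(A)\le\nu(A)$ for all increasing $A$. This condition holds for $\P$ and $\P^k$ conditioned on all heights being at most $L$, because $H(\phi\wedge\psi)+H(\phi\vee\psi)\le H(\phi)+H(\psi)$ edge by edge, and both pairs have the same total number of zeros. Letting $L\to\infty$ gives~\eqref{eq:mono}.

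\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:UB}}}]
Let $A$ be the event in the proposition. By~\eqref{eq:mono}, Observation~\ref{obs:rep}, the bound $V\ge0$ and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\P(A)\le\P^{h-1}(A)=\wP^{h-1}(A)=\frac{\hE^{h-1}[\one_Ae^{-2\beta V}]}{\hE^{h-1}[e^{-2\beta V}]}\le\hP^{h-1}(A)\,\exp\big(2\beta\,\hE^{h-1}V\big)\,.
\end{equation}
Only the at most $2N^2$ edges inside $\Lambda$ contribute to $V$. Under $\hP^{h-1}$ the field $h-1-\varphi$ has law $\hP$, so by Lemma~\ref{lem:pair},
\[
\hE^{h-1}V=\sum_e\sum_{j\ge1}\hP^{h-1}(m_e\le-j)\le2N^2\sum_{k\ge h}2e^{-6\beta k}\le5\rho_hN\,.
\]
The field $\varphi-(h-1)$ also has law $\hP$, so by Lemma~\ref{lem:area} and Markov's inequality,
\[
\hP^{h-1}(A)=\hP\big(X\ge(2e^{-\beta}+10\rho_h)N^2\big)\le\exp\big(-\beta e^{-\beta}N-10\beta\rho_hN\big)\,.
\]
Substituting these two bounds into~\eqref{eq:jensen} completes the proof.
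\end{proof}

\section{Lower bound}\label{sec:LB}

We now bound the number of low sites, and then deduce Theorem~\ref{thm:main}.

\begin{prop}\label{prop:LB}
For all $n,h\ge1$,
\[
\P\big(\#\{x\in\Lambda:\phi_x<h\}\ge(7e^{-\beta}+40\beta/\rho_h)N^2+1\big)\le\exp(-\beta N)+\exp(-e^{-\beta}N^2)\,.
\]
\end{prop}

Fix a set $M$ of vertex-disjoint edges in $\Lambda$ covering all sites but one, for instance every other edge of a path that snakes through $\Lambda$. For $h\geq 0$ let
\[
Y_h=\#\{e\in M:m_e<h\}
\]
be the number of edges of $M$ with both endpoints below $h$. The first lemma controls these edges, and the second controls those with just one low endpoint.

\begin{lemma}\label{lem:domino}
Let $h\ge1$ and $p=\frac12e^{-6\beta h}$. Then
\[
\wE\,(1+p)^{Y_h}\le\wE\,e^{2\beta Y_0}\le e^{4\beta N}\,.
\]
\end{lemma}

\begin{proof}
We start with the second inequality. Passing from $\varphi$ to $\varphi+\one_\Lambda$ increases $H$ by at most $4N$, and decreases $V$ by exactly $\#\{e:m_e<0\}\ge Y_0$. Hence
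\[
e^{2\beta Y_0(\varphi)}\,\wP(\varphi)\le e^{4\beta N}\,\wP(\varphi+\one_\Lambda)\,,
\]
and we sum over $\varphi$.

For the first inequality, fix $e\in M$ and let $\cF_e$ be the $\sigma$-field generated by the heights at all sites other than the endpoints of $e$. For $1\le j\le h$, lowering both endpoints by $j$ maps $\{m_e=j-1\}$ injectively into $\{m_e=-1\}$. It increases the contribution of $e$ to $H+2V$ by exactly $2$. It increases the contribution of each of the six adjoining edges by at most $j$, since the right-hand side of~\eqref{eq:edge} changes by at most $1$ when $a$ changes by $1$. Therefore
\[
\wP(m_e<h\mid\cF_e)\le\Big(1+\sum_{j=1}^he^{(6j+2)\beta}\Big)\wP(m_e<0\mid\cF_e)\le\frac{e^{2\beta}-1}{p}\,\wP(m_e<0\mid\cF_e)\,,
\]
or equivalently,
\begin{equation}\label{eq:swap}
\wE\big[1+p\one_{\{m_e<h\}}\,\big|\,\cF_e\big]\le\wE\big[1+(e^{2\beta}-1)\one_{\{m_e<0\}}\,\big|\,\cF_e\big]\,.
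\end{equation}
In the product $(1+p)^{Y_h}=\prod_{e\in M}(1+p\one_{\{m_e<h\}})$, replace the factors one at a time by $1+(e^{2\beta}-1)\one_{\{m_e<0\}}$. When $e$ is treated, the other factors are positive and $\cF_e$-measurable, so by~\eqref{eq:swap} the expectation does not decrease. The final product is $e^{2\beta Y_0}$.
\end{proof}

\begin{lemma}\label{lem:gradient}
We have $\wP(H\ge7e^{-\beta}N^2)\le\exp(-e^{-\beta}N^2)$.
\end{lemma}

\begin{proof}
The configuration $\varphi\equiv0$ shows that the partition function of $\wP$ is at least $1$. Since $V\ge0$, we get from~\eqref{eq:Z} that
\[
\wE\,e^{H}\le\sum_\varphi e^{-(\beta-1)H(\varphi)}\le\Big(1+\frac{2e^{1-\beta}}{1-e^{1-\beta}}\Big)^{N^2}\le\exp(6e^{-\beta}N^2)\,.
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:LB}}}]
By Observation~\ref{obs:rep} we may work under $\wP$. An edge of $M$ with exactly one endpoint below $h$ contributes at least $1$ to $H$, so
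\[
\#\{x\in\Lambda:\varphi_x<h\}\le2Y_h+H(\varphi)+1\,.
\]
Since $\log(1+p)\ge p/2=\rho_h/(4N)$, Lemma~\ref{lem:domino} and Markov's inequality give
\[
\wP\big(Y_h\ge20\beta N^2/\rho_h\big)\le e^{4\beta N-5\beta N}=e^{-\beta N}\,.
\]
Together with Lemma~\ref{lem:gradient}, this proves the proposition.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}}}]
Let $t=\frac1{6\beta}\log n$, and take $n$ large enough that $h_n^*\ge2$. As $h_n^*+1>t+\frac13$ and $h_n^*-1\le t-\frac23$, we have
\[
\rho_{h_n^*+1}\le2e^{-2\beta}\qquad\text{and}\qquad\rho_{h_n^*-1}\ge e^{4\beta}\,.
\]
Apply Proposition~\ref{prop:UB} with $h=h_n^*+1$ and Proposition~\ref{prop:LB} with $h=h_n^*-1$. W.h.p., the number of sites whose height is not in $\{h_n^*-1,h_n^*\}$ is at most
\[
\big(9e^{-\beta}+20e^{-2\beta}+40\beta e^{-4\beta}\big)N^2+1\,.
\]
For large $\beta$, this is at most $10e^{-\beta}n^2$ once $n$ is large.
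\end{proof}

\begin{proof}[\textbf{\emph{Proof of Remark~\ref{rem:single}}}]
With $t$ as above, the hypothesis gives $\rho_{\lfloor t\rfloor+1}\le2\beta^{-2}$ and $\rho_{\lfloor t\rfloor}\ge\beta^2$. By the two propositions, w.h.p.\ at most $(9e^{-\beta}+20\beta^{-2}+40\beta^{-1})N^2+1\le41n^2/\beta$ sites have a height other than $\lfloor t\rfloor$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEF86}
J.~Bricmont, A.~El~Mellouki, and J.~Fr\"ohlich.
Random surfaces in statistical mechanics: roughening, rounding, wetting, \ldots.
\emph{J. Stat. Phys.}, 42:743--798, 1986.

\bibitem{CLMST14}
P.~Caputo, E.~Lubetzky, F.~Martinelli, A.~Sly, and F.~L. Toninelli.
Dynamics of $(2+1)$-dimensional SOS surfaces above a wall: slow mixing induced by entropic repulsion.
\emph{Ann. Probab.}, 42:1516--1589, 2014.

\bibitem{CLMST16}
P.~Caputo, E.~Lubetzky, F.~Martinelli, A.~Sly, and F.~L. Toninelli.
Scaling limit and cube-root fluctuations in SOS surfaces above a wall.
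\emph{J. Eur. Math. Soc.}, 18:931--995, 2016.

\bibitem{Chalker}
J.~T. Chalker.
The pinning of an interface by a planar defect.
\emph{J. Phys. A}, 15:L481--L485, 1982.

\bibitem{CGL}
J.~Chen, R.~Gheissari, and E.~Lubetzky.
Critical wetting in the (2+1)D solid-on-solid model.
arXiv:2406.12040, 2024.

\bibitem{FY}
N.~Feldheim and S.~Yang.
Typical height of the (2+1)-D Solid-on-Solid surface with pinning above a wall in the delocalized phase.
arXiv:2301.09197, 2023.

\bibitem{Holley}
R.~Holley.
Remarks on the FKG inequalities.
\emph{Comm. Math. Phys.}, 36:227--231, 1974.

\bibitem{Lacoin1}
H.~Lacoin.
Wetting and layering for Solid-on-Solid I: Identification of the wetting point and critical behavior.
\emph{Comm. Math. Phys.}, 362:1007--1048, 2018.

\bibitem{Lacoin2}
H.~Lacoin.
Wetting and layering for Solid-on-Solid II: Layering transitions, Gibbs states, and regularity of the free energy.
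\emph{J. \'Ec. polytech. Math.}, 7:1--62, 2020.

\end{thebibliography}

\end{document}
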